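\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{prop}[teorema]{Proposition}
\theoremstyle{definition}
\newtheorem{definizione}[teorema]{Definition}
\newtheorem{oss}[teorema]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\dv}{div}

\title{A sharp quantitative Talenti inequality for integrable sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $L^\infty$ deficit in Talenti's comparison theorem controls the squared distance of the domain, the solution and the source from a radial configuration. The source is an arbitrary integrable function, the constant depends only on the dimension, and the exponents are optimal for every source profile. The analogous estimate for the $p$-Laplacian with non-negative sources holds if and only if $2\le p\le n$. The main tools are a differential inequality for the asymmetry of level sets and a sharp stability estimate for the Green function.
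\end{abstract}

\section{Introduction}

Schwarz symmetrization reduces many estimates for elliptic equations to a computation on a ball. The model statement is due to Talenti \cite{T76}. Let $\Omega\subset\R^n$, $n\ge2$, be an open set of finite measure, and consider
\begin{equation}\label{pb}
-\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
together with
\begin{equation}\label{pbs}
-\Delta v=f^\sharp\ \text{ in }\Omega^\sharp,\qquad v=0\ \text{ on }\partial\Omega^\sharp .
\end{equation}
Here $\Omega^\sharp$ is the centered ball of measure $|\Omega|$ and $f^\sharp$ is the Schwarz rearrangement of $|f|$. Talenti's theorem states that $u^\sharp\le v$. It extends to linear and nonlinear operators in divergence form \cite{T76,T79}. It is also rigid: for $f\ge0$, equality forces $\Omega$ to be a ball and $f$, $u$ to be radially decreasing \cite{ALT}.

To discuss stability, we extend all functions by zero, take norms on $\R^n$, and write $T_zw=w(\cdot-z)$. For a set $E$ with $|E|=|B_r|$ we put
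\[
A(E,z)=\frac{|E\triangle B_r(z)|}{|E|},\qquad \alpha(E)=\min_{z\in\R^n}A(E,z),
\]
so that $\alpha$ is the Fraenkel asymmetry. Amato, Barbato, Masiello and Paoli \cite{ABMP} proved that, for bounded $\Omega$ and $0\le f\in L^2(\Omega)$,
\begin{equation}\label{abmp}
C_1\alpha(\Omega)^3+C_2\inf_z\|u-T_zu^\sharp\|_1^{\theta_1}+C_3\inf_z\|f-T_zf^\sharp\|_1^{\theta_2}\le\|v-u^\sharp\|_\infty ,
\end{equation}
where $\theta_1,\theta_2$ depend on $n$ and the $C_i$ depend on $n$, $|\Omega|$ and $f^\sharp$. They asked for the optimal exponents and for a nonlinear version. The case $f\equiv1$ had been studied by Kim \cite{Kim}. Acampora and Lamboley \cite{AL} found the sharp exponent when $\Omega$ is a ball and $f$ is a characteristic function.

The strongest result we know of is due to Acampora, Lamboley and Mazari-Fouquer \cite{ALM}. Building on the quantitative Saint-Venant inequality of \cite{BDV}, they proved that for $0\le f\in L^\infty(\Omega)$ and $1\le q\le\infty$
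\begin{equation}\label{alm}
\|v\|_q-\|u\|_q\ge c\Big(\alpha(\Omega)^2+\inf_z\|f-T_zf^\sharp\|_1^2\Big).
\end{equation}
The constant is not explicit and depends on $\|f\|_\infty$, and the distance between $u$ and $u^\sharp$ is not estimated. They also showed that, for $n=2,3$ and finite $q$, inequality \eqref{alm} fails for a suitable profile $f^\sharp\in L^2$. This leaves open the optimal form of \eqref{abmp}, even in its original class of sources.

Our main result shows that for the $L^\infty$ deficit no assumption on the source is needed.

\begin{teorema}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be an open set of finite measure and let $f\in L^1(\Omega)$, $f\not\equiv0$. Let $u$ and $v$ solve \eqref{pb} and \eqref{pbs}. Then, after possibly replacing $(f,u)$ by $(-f,-u)$, which is not needed if $f\ge0$,
\begin{equation}\label{maineq}
\inf_{z\in\R^n}\left\{A(\Omega,z)^2+\frac{\|\nabla u-\nabla T_zu^\sharp\|_1^2}{|\Omega|^{2/n}\|f\|_1^2}+\frac{\|f-T_zf^\sharp\|_1^2}{\|f\|_1^2}\right\}\le C(n)\,\frac{\|v-u^\sharp\|_\infty}{|\Omega|^{\frac2n-1}\|f\|_1}.
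\end{equation}
\end{teorema}

By the Poincar\'e inequality, \eqref{maineq} implies \eqref{abmp} with all three exponents equal to $2$ and with the same center in the three terms.

The proof has three steps, contained in Theorems \ref{thD}, \ref{thU} and \ref{thF}. For bounded $f\ge0$ the deficit equals $v(0)-\sup u$. The first step shows that any point where $u$ is almost as large as $v(0)$ is a good center for the domain and for the superlevel sets of the source.

\begin{teorema}\label{thD}
Let $0\le f\in L^\infty(\Omega)$. For every $x\in\Omega$,
\[
|\Omega|^{\frac2n-1}\|f\|_1\,A(\Omega,x)^2+\int_0^{\|f\|_\infty}|\{f>\tau\}|^{\frac2n}A(\{f>\tau\},x)^2\,d\tau\le C(n)\big(v(0)-u(x)\big).
\]
\end{teorema}

The layer-cake reduction to characteristic functions is taken from \cite{ALM}, where a similar integral appears with the weight $|\{f>\tau\}|^{1+2/n}$. The gain of one power of the measure is what removes the dependence on $\|f\|_\infty$. To obtain it we study the level sets of the Green function with pole $x$. We use the idea of Guerra, Machado and Ramos \cite{GMR} of differentiating the asymmetry of level sets with respect to their volume radius; see also \cite{WL}. We derive the differential inequality in a different way, by applying the P\'olya--Szeg\H o argument to the maximum and the minimum of a function and its rearrangement. This works for all Sobolev functions and every exponent $p>1$.

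The second step shows that the same point is a good center for the solution.

\begin{teorema}\label{thU}
Let $0\le f\in L^\infty(\Omega)$. For every $x\in\Omega$,
\[
\|\nabla u-\nabla T_xv\|_1^2\le C(n)\,|\Omega|\,\|f\|_1\big(v(0)-u(x)\big).
\]
\end{teorema}

The third step converts Theorem \ref{thD} into an estimate for the source. We carry it out in every Lebesgue norm, which gives the optimal form of \cite[Theorem 1.4]{ABMP}, where $m<q=2$.

\begin{teorema}\label{thF}
Let $1\le m\le q<\infty$, $f\ge0$ and $\|f\|_q\le K$. Then
\[
\inf_z\|f-T_zf^\sharp\|_m^m\le C\,\|v-u^\sharp\|_\infty^{\gamma},\qquad
\gamma=\begin{cases}\dfrac12&\text{if }2m-1\le 2q\left(1-\frac1n\right),\\[2mm]
\dfrac{n(q-m)}{2q-n}&\text{otherwise,}\end{cases}
\]
where $C=C(n,m,q,|\Omega|,K)$.
\end{teorema}

We next consider nonlinear operators. Let $1<p<\infty$ and $p'=p/(p-1)$. Suppose that $u\in W^{1,p}_0(\Omega)$ and $\mathbf a\in L^{p'}(\Omega;\R^n)$ satisfy
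\begin{equation}\label{nl}
\mathbf a\cdot\nabla u\ge|\nabla u|^p,\qquad \int_\Omega\mathbf a\cdot\nabla\varphi=\int_\Omega f\varphi\quad\text{for all }\varphi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
This includes $-\Delta_pu=f$ and $-\dv(\mathbb M\nabla u)=f$ with $\mathbb M\xi\cdot\xi\ge|\xi|^2$. In this setting $v$ denotes the radial solution of $-\Delta_pv=f^\sharp$ vanishing on $\partial\Omega^\sharp$. By scaling we may assume $|\Omega|=|B_1|$ and $\|f\|_1=1$.

\begin{teorema}\label{thN}
Let $|\Omega|=|B_1|$, $f\ge0$, $\|f\|_1=1$, and let $u$ satisfy \eqref{nl}.
\begin{enumerate}
\item[(i)] If $2<p\le n$, then
\begin{equation}\label{univ}
\inf_z\Big\{A(\Omega,z)^2+\|\nabla u-\nabla T_zu^\sharp\|_1^2+\|f-T_zf^\sharp\|_1^2\Big\}\le C(n,p)\|v-u^\sharp\|_\infty .
\end{equation}
\item[(ii)] If $1<p<\infty$, $f\le K$, $q\in\{1,\infty\}$ and $\theta=\max\{2,\frac1q+\frac{p'}n\}$, then
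\[
\inf_z\Big\{A(\Omega,z)^2+\|\nabla u-\nabla T_zu^\sharp\|_1^2+\|f-T_zf^\sharp\|_1^\theta\Big\}\le C(n,p,K)\|v-u^\sharp\|_q .
\]
\end{enumerate}
\end{teorema}

For $p=2$ and $q=1$, part (ii) contains the $L^1$ case of \eqref{alm}, from which the other cases are deduced in \cite{ALM}. Finally, we show that these results are optimal.

\begin{teorema}\label{thO}
\begin{enumerate}
\item[(i)] Let $h\in L^1(B_1)$ be non-negative, radially non-increasing and not identically zero. For small $t>0$ there are domains $\Omega_t$ with $|\Omega_t|=|B_1|$ and sources $f_t\ge0$ with $f_t^\sharp=h$ such that the solutions of \eqref{pb} satisfy $\|v-u_t^\sharp\|_\infty\le Ct^2$, while
\[
\alpha(\Omega_t)\ge ct,\qquad\inf_z\|u_t-T_zu_t^\sharp\|_1\ge ct,\qquad\inf_z\|f_t-T_zh\|_1\ge ct .
\]
\item[(ii)] The exponent $\gamma$ in Theorem \ref{thF} is optimal. So are all the exponents in Theorem \ref{thN}, already for the $p$-Laplacian.
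\item[(iii)] Inequality \eqref{univ} is false for the $p$-Laplacian if $p<2$ or $p>n$. For $p=2$ it is false in the class of operators $-\dv(\mathbb M\nabla u)$ with $\mathbb M$ bounded and $\mathbb M\xi\cdot\xi=|\xi|^2$.
\end{enumerate}
\end{teorema}

Part (i) answers the question of \cite{ABMP} on how the sharp exponent depends on $f$. It also proves, for $n\ge2$, the conjecture of \cite{ALM} that the exponent $2$ of the $L^1$ distance is sharp for every bounded profile. Part (iii) shows that the estimate with a source-independent constant holds for the $p$-Laplacian exactly when $2\le p\le n$, and that at $p=2$ it does not follow from ellipticity alone.

Section \ref{s2} collects notation and known results. Sections \ref{s3}--\ref{s7} contain the proofs of Theorems \ref{thD}--\ref{thO}, in this order. In Section \ref{s8} we prove Theorem \ref{main} and list some open problems.

\section{Notation and preliminary results}\label{s2}

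We write $\omega_n=|B_1|$, $S(r)=n\omega_nr^{n-1}$ and $N_z(y)=(y-z)/|y-z|$. We denote by $P(E)$ the perimeter, by $\partial^*E$ the reduced boundary and by $\nu$ the outer normal. Radial functions are identified with their profiles. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $p$.

\subsection{Rearrangement of functions}

Fix $1<p<\infty$. Let $w\ge0$ be finite a.e., with $|\{w>0\}|<\infty$ and $\min\{w,k\}\in W^{1,p}(\R^n)$ for all $k>0$. Set
\[
\mu_w(t)=|\{w>t\}|,\qquad e_w(t)=\frac d{dt}\int_{\{w\le t\}}|\nabla w|^p .
\]
The isoperimetric inequality, the coarea formula and H\"older's inequality give, as in \cite{T76,T79},
\begin{equation}\label{basic}
\big(n\omega_n^{1/n}\mu_w(t)^{1-1/n}\big)^p\le P(\{w>t\})^p\le e_w(t)\,(-\mu_w'(t))^{p-1}\quad\text{for a.e. }t>0 .
\end{equation}

Suppose that $w$ vanishes outside a measurable set $\Omega$ with $|\Omega|=\omega_n$. By the P\'olya--Szeg\H o inequality, the profile $\phi$ of $w^\sharp$ is locally absolutely continuous on $(0,\infty)$, and $\phi(1)=0$. By Ryff's theorem \cite[Chapter 2, \S7]{BS} there is a measurable $\varrho:\Omega\to[0,1]$ such that $w=\phi\circ\varrho$ a.e. and the nested sets
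\[
E_r=\{\varrho<r\},\qquad 0<r\le1,
\]
have measure $|B_r|$. Let $\Sigma$ be the set of $r\in(0,1)$ at which $\phi'(r)$ exists and is negative. For $r\in\Sigma$ we have $E_r=\{w>\phi(r)\}$ up to a null set. Since $\phi'=0$ a.e. on the preimage of any null set, a statement valid for a.e. $t$ is valid at $t=\phi(r)$ for a.e. $r\in\Sigma$. In particular, for a.e. $r\in\Sigma$,
\begin{equation}\label{radial}
-\mu_w'(\phi(r))=S(r)/|\phi'(r)|,\qquad e_{w^\sharp}(\phi(r))=S(r)|\phi'(r)|^{p-1}.
\end{equation}
Moreover, $\varrho$ is a function of $w$ a.e. on $\{\nabla w\ne0\}$. So the coarea formula gives, for Borel $W\ge0$,
\begin{equation}\label{coarea}
\int_\Omega W(\varrho)|\nabla w|=\int_\Sigma W|\phi'|P(E_r)\,dr,\qquad \int_\Omega W(\varrho)|\nabla w|^p=\int_\Sigma W|\phi'|\,e_w(\phi)\,dr .
\end{equation}

\begin{definizione}
A positive function $g$ on $(0,1]$ is a \emph{reference slope} for $w$ if $e_w(\phi(r))\le S(r)g(r)^{p-1}$ for a.e. $r\in\Sigma$. The corresponding \emph{local deficit} is $\delta=1-|\phi'|/g$.
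\end{definizione}

By \eqref{basic} and \eqref{radial},
\begin{equation}\label{K}
1\le\left(\frac{P(E_r)}{S(r)}\right)^p\le\frac{e_w(\phi(r))}{S(r)|\phi'(r)|^{p-1}}\le(1-\delta(r))^{1-p}\quad\text{for a.e. }r\in\Sigma .
\end{equation}
Hence $0\le\delta\le1$, and $\delta=1$ a.e. outside $\Sigma$. For a.e. $r\in\Sigma$ it also follows that
\begin{equation}\label{per}
|\phi'|P(E_r)\le gS,\qquad\text{and}\qquad P(E_r)\le(1+2\delta)S\ \text{ if }\delta\le\tfrac12 .
\end{equation}

Now let $u$ satisfy \eqref{nl}, with $|\Omega|=\omega_n$, and put
\[
F(r)=\int_{B_r}f^\sharp,\qquad g=(F/S)^{\frac1{p-1}},\qquad\text{so that}\qquad v(r)=\int_r^1g .
\]
Since $F$ is non-decreasing and $F(r)/r^n$ is non-increasing, $|g'|\le Cg/r$. Testing \eqref{nl} with truncations of $u$ gives $u\ge0$ when $f\ge0$, and in all cases $e_{|u|}(t)\le\int_{\{|u|>t\}}|f|$ for a.e. $t$. By the Hardy--Littlewood inequality, $g$ is a reference slope for $|u|$. Therefore
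\begin{equation}\label{def}
v(r)-u^\sharp(r)=\int_r^1\delta g,\qquad\|v-u^\sharp\|_\infty=\int_0^1\delta g .
\end{equation}
From \eqref{K} we also get $\int_{E_r}|f|\ge S|\phi'|^{p-1}=(1-\delta)^{p-1}F$, so
\begin{equation}\label{HLd}
F(r)-\int_{E_r}|f|\le C\delta(r)F(r)\quad\text{for a.e. }r .
\end{equation}
We denote by $\ell_\tau$ the radius of $\{f^\sharp>\tau\}$. Integrals in $\tau$ are taken over $\{\tau>0:\ell_\tau>0\}$.

For problem \eqref{pb} with bounded $f$, the solution $u\in H^1_0(\Omega)$ is continuous in $\Omega$ and $u(x)=\int G_\Omega(x,y)f(y)\,dy$, where $G_\Omega$ is the Green function. The deficit is then $v(0)-\|u\|_\infty$. By \eqref{coarea} and \eqref{per},
\begin{equation}\label{W11}
\|\nabla u\|_1\le\|f\|_1 .
\end{equation}
The solution operator thus extends continuously from $L^1(\Omega)$ to $W^{1,1}(\R^n)$, and this defines $u$ for $f\in L^1(\Omega)$. The inequalities $0\le u^\sharp(r)-u^\sharp(s)\le v(r)-v(s)$ for $r<s$ pass to the limit. Hence \eqref{def} remains valid for some $0\le\delta\le1$.

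\subsection{Some quantitative inequalities}

The measure of $B_r(z)\triangle B_r(z')$ is comparable to $r^n\min\{1,|z-z'|/r\}$. Hence, if $|E|=|B_r|$,
\begin{equation}\label{centres}
c\,|A(E,z)-A(E,z')|\le\min\{1,|z-z'|/r\}\le C\big(A(E,z)+A(E,z')\big).
\end{equation}

\begin{teorema}\label{iso}
Let $|E|=|B_r|$ and $P(E)=(1+\kappa)S(r)<\infty$.
\begin{enumerate}
\item[(a)] \cite{FMP,FiMP} $\alpha(E)^2\le C\kappa$, with an explicit constant.
\item[(b)] \cite{FJ} There is $y\in\R^n$ such that $A(E,y)^2+r^{1-n}\int_{\partial^*E}|\nu-N_y|^2\,d\Hn\le C\kappa$.
\end{enumerate}
\end{teorema}

We need a version of (b) with a prescribed center.

\begin{lemma}\label{normal}
In the setting of Theorem \ref{iso}, if $\kappa\le1$, then for every $z\in\R^n$
\[
\int_{\partial^*E}|\nu-N_z|\,d\Hn\le CS(r)\big(A(E,z)+\sqrt\kappa\big).
\]
\end{lemma}

\begin{proof}
Assume $r=1$ and $y=0$ in (b). Then $\int_{\partial^*E}|\nu-N_0|\le C\sqrt\kappa$. Outside $B_{1/2}$ we have, by \eqref{centres},
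\[
|N_z-N_0|\le C\min\{1,|z|\}\le C(A(E,z)+\sqrt\kappa).
\]
It remains to show that $\Hn(\partial^*E\cap B_{1/2})\le C\sqrt\kappa$. Take $0\le\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For $\eta>0$, the field $X(y)=\chi(y)\,y/\sqrt{|y|^2+\eta}$ satisfies $\dv X\ge-C$. Hence
\[
\int_{\partial^*E}X\cdot\nu=-\int_{B_1\setminus E}\dv X\le C|B_1\setminus E|\le C\sqrt\kappa .
\]
Letting $\eta\to0$ gives $\int_{\partial^*E}\chi\le\int_{\partial^*E}\chi\,(N_0\cdot\nu+|\nu-N_0|)\le C\sqrt\kappa$.
\end{proof}

\subsection{Rescaling and truncation}

Dilating $\Omega$ and multiplying $u$ by a constant, we can arrange
\begin{equation}\label{norm}
|\Omega|=\omega_n,\qquad\|f\|_1=1 .
\end{equation}
If $|\Omega|=|B_R|$, this divides the $L^\infty$ deficit by $(R^{p-n}\|f\|_1)^{1/(p-1)}$. The inequalities in Theorems \ref{main}, \ref{thD} and \ref{thU} are invariant under these operations.

\begin{lemma}\label{trunc}
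Let $f\in L^1(\Omega)$ and $f_k=\max\{-k,\min\{f,k\}\}$. Let $u_k,v_k$ be the corresponding solutions of \eqref{pb} and \eqref{pbs}. Then $\|v_k-u_k^\sharp\|_\infty\le\|v-u^\sharp\|_\infty$.
\end{lemma}

\begin{proof}
We have $f^\sharp=f_k^\sharp+(f-f_k)^\sharp$, so Talenti's theorem gives $(u-u_k)^\sharp\le v-v_k$. The map $w\mapsto\int_{B_r}w^\sharp=\sup_{|E|=|B_r|}\int_E|w|$ is subadditive. Therefore $\int_{B_r}(v_k-u_k^\sharp)\le\int_{B_r}(v-u^\sharp)$. Divide by $|B_r|$, let $r\to0$ and use \eqref{def}.
\end{proof}

\section{Proof of Theorem \ref{thD}}\label{s3}

In the first two lemmas, $p>1$ is arbitrary and $w$ is any function as in Section \ref{s2} with a reference slope $g$ and local deficit $\delta$.

\begin{lemma}\label{ode}
For every $z\in\R^n$, the function $r\mapsto A(E_r,z)$ is locally Lipschitz on $(0,1]$. For a.e. $r$,
\[
\alpha(E_r)\le C\sqrt{\delta(r)},\qquad r\left|\frac d{dr}A(E_r,z)\right|\le C\Big(A(E_r,z)+\sqrt{\delta(r)}\Big).
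\]
\end{lemma}

\begin{proof}
The first inequality is trivial where $\delta>1/2$. Elsewhere it follows from \eqref{per} and Theorem \ref{iso}(a).

Let $m(r)=|E_r\setminus B_r(z)|$. Both families of sets are nested, so $m$ is Lipschitz and $|m'|\le S$. Put $a=m/|B_r|=A(E_r,z)/2$ and $b=m'/S$. Then $r\frac d{dr}A(E_r,z)=2n(b-a)$. Since $|b|\le1$, we only need to consider those $r\in\Sigma$ at which $a\le1/2$ and $\delta\le1/2$.

Set $w_+=\max\{w,T_zw^\sharp\}$ and $w_-=\min\{w,T_zw^\sharp\}$. For $r\in\Sigma$ we have $\mu_{w_\pm}(\phi(r))=|B_r|\pm m(r)$. Differentiating along $\Sigma$ gives $-\mu_{w_\pm}'(\phi(r))=(1\pm b)S/|\phi'|$ for a.e. $r\in\Sigma$. By \eqref{basic} we get $|b|<1$ and
\[
e_{w_\pm}(\phi(r))\ge S|\phi'|^{p-1}(1\pm a)^{p(1-1/n)}(1\pm b)^{1-p}.
\]
At a.e. point, the pairs $(w_\pm,\nabla w_\pm)$ are a permutation of $(w,\nabla w)$ and $(T_zw^\sharp,\nabla T_zw^\sharp)$. Hence, at the level $\phi(r)$, \eqref{radial} and \eqref{K} give
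\[
2\sqrt{e_{w_+}e_{w_-}}\le e_{w_+}+e_{w_-}=e_w+e_{w^\sharp}\le2S|\phi'|^{p-1}(1-\delta)^{1-p}.
\]
Combining the two displays, we find $1-b^2\ge(1-\delta)^2(1-a^2)^{p'}$. Thus $b^2\le2\delta+p'a^2$.
\end{proof}

For $k\ge0$ set
\[
r_k=2^{-k},\qquad J_k=[r_{k+1},r_k],\qquad\eta_k=\Big(\frac1{|J_k|}\int_{J_k}\delta\Big)^{1/2}.
\]

\begin{lemma}\label{chain}
There are points $z_k\in\R^n$ and a constant $c_0=c_0(n,p)>0$ such that, for every $k\ge0$ and $r\in J_k$,
\begin{equation}\label{outer}
A(E_r,z_0)\le\frac C{r_k}\sum_{i=0}^kr_i\eta_i ,
\end{equation}
and, if $j\ge k$ and $\eta_i\le c_0$ for $k\le i\le j$,
\begin{equation}\label{inner}
A(E_r,z_j)\le\frac C{r_k}\sum_{i=k}^jr_i\eta_i .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{ode} there are $s\in J_k$ and $z_k$ with $A(E_s,z_k)\le C\eta_k$. Gronwall's inequality then gives $A(E_r,z_k)\le C\eta_k$ for all $r\in J_k$. Apply \eqref{centres} at the common endpoint of $J_i$ and $J_{i+1}$. If $\eta_i,\eta_{i+1}\le c_0$ and $c_0$ is small, we get
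\[
|z_i-z_{i+1}|\le Cr_i(\eta_i+\eta_{i+1}).
\]
Summing and using \eqref{centres} again proves \eqref{inner}. It also proves \eqref{outer} when $\eta_i\le c_0$ for all $i\le k$. If $\eta_i>c_0$ for some $i\le k$, then \eqref{outer} holds because $A\le2$.
\end{proof}

In the rest of this section $p=2$. Let $\Gamma_R(r)=\int_r^Rds/S(s)$ for $r\le R$, extended by zero. This is the Green function of $B_R$ with pole at the origin.

Let $D$ be a smooth bounded open set with $|D|\le\omega_n$, let $x\in D$, and put $G=G_D(x,\cdot)$. Enlarge $D$ to a set of measure $\omega_n$ by adding a set disjoint from $B_1(x)$, and define $\phi$ and $E_r$ for $w=G$ on this set. We have $e_G\equiv1$, so $g=1/S$ is a reference slope and
\begin{equation}\label{Gdef}
\Gamma_1(r)-\phi(r)=\int_r^1\frac{\delta(s)}{S(s)}\,ds .
\end{equation}
For $t\ge0$, the function $(G-t)_+$ is subharmonic in $\R^n\setminus\{x\}$ and equals $G-t$ near $x$. Hence
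\begin{equation}\label{sub}
-\int(G-t)_+\Delta\psi\le\psi(x)\qquad\text{for all }0\le\psi\in C_c^\infty(\R^n).
\end{equation}
The next lemma uses \eqref{sub} to identify the center of the level sets with the pole.

\begin{lemma}\label{pole}
For every $s\in(0,1]$ we have $s^2A(E_s,x)^2\le C\int_0^s\delta(r)\,r\,dr$.
\end{lemma}

\begin{proof}
The argument uses only $e_G\equiv1$ and \eqref{sub}. Both properties hold for $y\mapsto s^{n-2}(G(x+sy)-\phi(s))_+$, with pole $0$, sets $(E_{sr}-x)/s$ and local deficit $\delta(sr)$. So we may assume $s=1$.

Let $\kappa=\int_0^1\delta(r)r\,dr\le1/2$. Then $r_i\eta_i\le C\sqrt\kappa$ for all $i$. With $z=z_0$, inequality \eqref{outer} gives $A(E_r,z)\le C(k+1)\sqrt\kappa/r_k$ on $J_k$. Since $|\phi'|\le1/S$,
\[
\|G-T_zG^\sharp\|_1=\int_0^1|E_r\triangle B_r(z)|\,|\phi'|\,dr\le\frac1n\int_0^1A(E_r,z)\,r\,dr\le C\sqrt\kappa .
\]
By \eqref{Gdef}, $\|\Gamma_1-G^\sharp\|_1=\kappa/n$. Hence $\|G-T_z\Gamma_1\|_1\le C\sqrt\kappa$.

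Write $x-z=|x-z|\,\omega$ with $|\omega|=1$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi(0)=1$, and set
\[
\psi(y)=\chi(y-z)\big(1-\omega\cdot(y-z)\big)\ge0 .
\]
Then $\psi(z)=1$ and $\psi(x)\le(1-|x-z|)_+$. By \eqref{sub},
\[
\min\{1,|x-z|\}\le\psi(z)-\psi(x)\le\int(G-T_z\Gamma_1)\Delta\psi\le C\sqrt\kappa .
\]
Since $A(E_1,z)\le C\sqrt\kappa$, the claim follows from \eqref{centres}.
\end{proof}

\begin{prop}\label{green}
Let $0<r\le R$, let $D$ be open with $|D|\le|B_R|$, and let $E\subset D$ be measurable with $|E|\le|B_r|$. For every $x\in D$,
\[
\int_{B_r}\Gamma_R-\int_EG_D(x,y)\,dy\ge c\,r^{2-2n}|B_r(x)\setminus E|^2+c\,r^nR^{2-3n}|B_R(x)\setminus D|^2 .
\]
\end{prop}

\begin{proof}
By scaling, $R=1$. If smooth bounded sets $D_j$ increase to $D$, then $G_{D_j}$ increases to $G_D$, and all terms for the pair $(E\cap D_j,D_j)$ converge. So we may assume that $D$ is smooth and bounded, and use the notation above.

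Call $\mathcal E$ the left-hand side. By the Hardy--Littlewood inequality and \eqref{Gdef},
\[
\mathcal E\ge\int_{B_r}(\Gamma_1-G^\sharp)=\frac1n\int_0^1\delta(s)\min\{r,s\}^ns^{1-n}\,ds\ge\frac1n\max\Big\{\int_0^r\delta(s)s\,ds,\ r^n\int_0^1\delta(s)s\,ds\Big\}.
\]
Lemma \ref{pole}, applied at the radii $r$ and $1$, gives
\[
r^{2-2n}|B_r(x)\setminus E_r|^2+r^n|B_1(x)\setminus D|^2\le C\mathcal E .
\]

It remains to estimate $m=|E_r\setminus E|$. Note that $|E\setminus E_r|\le m$. Define $s$ by $|B_s|=|B_r|-m$. Then $\int_{E\cap E_r}G\le\int_{B_s}\Gamma_1$, while $G\le\phi(r)\le\Gamma_1(r)$ a.e. on $E\setminus E_r$. Therefore
\[
\mathcal E\ge\int_{B_r\setminus B_s}\big(\Gamma_1-\Gamma_1(r)\big)\ge\frac{m^2}{2S(r)^2},
\]
because the derivative of $\Gamma_1$ with respect to the enclosed volume is $-1/S^2$. We conclude with $|B_r(x)\setminus E|\le|B_r(x)\setminus E_r|+m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
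We prove a more general inequality, which will be used again. Let $|D|\le|B_R|$. Let $h\ge0$ be bounded and radially non-increasing on $B_R$, with $\{h>\tau\}=B_{\ell_\tau}$ up to null sets. Let $\tilde f$ be a function on $D$ with $|\{\tilde f>\tau\}|\le|B_{\ell_\tau}|$ for all $\tau>0$. Apply Proposition \ref{green} with $E=\{\tilde f>\tau\}$ and $r=\ell_\tau$, and integrate in $\tau$. This gives, for $x\in D$,
\begin{multline}\label{layer}
\int_{B_R}\Gamma_Rh-\int_DG_D(x,y)\max\{\tilde f(y),0\}\,dy\\
\ge c\int\ell_\tau^{2-2n}|B_{\ell_\tau}(x)\setminus\{\tilde f>\tau\}|^2\,d\tau+c\,R^{2-3n}\|h\|_1|B_R(x)\setminus D|^2 .
\end{multline}
Theorem \ref{thD} is the case $D=\Omega$, $B_R=\Omega^\sharp$, $\tilde f=f$ and $h=f^\sharp$.
\end{proof}

\section{Proof of Theorem \ref{thU}}\label{s4}

We assume \eqref{norm}. From now on $\phi$, $E_r$ and $\delta$ refer to $w=u$. We first bound the gradient distance in terms of the level sets, for general $p$.

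\begin{lemma}\label{grad}
Let $u$ satisfy \eqref{nl} with $f\ge0$, and assume $\int_0^1gS<\infty$. For every $z\in\R^n$,
\[
\|\nabla u-\nabla T_zv\|_1+\|\nabla v-\nabla u^\sharp\|_1\le CA(\Omega,z)+C\int_0^1\Big(A(E_r,z)+\sqrt\delta\Big)gS\,dr .
\]
\end{lemma}

\begin{proof}
The second term on the left equals $\int\delta gS\le\int\sqrt\delta\,gS$. For the first, set $g(\varrho)=0$ outside $\Omega$ and $g=0$ on $(1,\infty)$. Then
\[
|\nabla u-\nabla T_zv|\le\big|\nabla u+|\nabla u|N_z\big|+\big||\nabla u|-g(\varrho)\big|+\big|g(\varrho)-g(|\cdot-z|)\big| .
\]
Call $I_1,I_2,I_3$ the integrals of the three terms.

By the coarea formula, $I_1=\int_\Sigma|\phi'|\int_{\partial^*E_r}|\nu-N_z|\,d\Hn\,dr$. Where $\delta\le1/2$, the integrand is at most $CgS(A(E_r,z)+\sqrt\delta)$, by \eqref{per} and Lemma \ref{normal}. Where $\delta>1/2$, it is at most $2gS\le4gS\sqrt\delta$, by \eqref{per}.

For $I_2$, put $X=|\nabla u|/g(\varrho)$ on $\Omega$, and let $W\ge0$ be a bounded Borel function. By \eqref{coarea} and \eqref{K},
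\[
\int_\Omega(Wg)(\varrho)X^p\le\int_0^1WgS=\int_\Omega(Wg)(\varrho),\qquad\int_\Omega(Wg)(\varrho)X\ge\int_0^1WgS(1-\delta).
\]
Hence $\Psi(X)=X^p-1-p(X-1)$ satisfies
\[
\int_\Omega(Wg)(\varrho)\Psi(X)\le p\int_0^1W\delta gS .
\]
Since $\Psi(X)\ge c\min\{|X-1|,|X-1|^2\}$, we have $|X-1|\le C(\xi+\Psi(X)/\xi)$ for $0<\xi\le2$. Take $\xi=\sqrt{\delta(\varrho)}+\eta$ and $W=1/(\sqrt\delta+\eta)$, and let $\eta\to0$. This gives $I_2\le C\int\sqrt\delta\,gS$.

Finally, $g(\varrho)=g(1)\chi_\Omega-\int_0^1g'(r)\chi_{E_r}\,dr$, and the same formula holds for $g(|\cdot-z|)$ with the balls $B_r(z)$. Therefore
\[
I_3\le g(1)|\Omega\triangle B_1(z)|+\int_0^1|g'|\,|E_r\triangle B_r(z)|\,dr ,
\]
and we conclude with $|g'|\le Cg/r$.
\end{proof}

\begin{lemma}\label{levels}
Let $0\le f\in L^\infty(\Omega)$ and let $u$ solve \eqref{pb}. For all $x\in\Omega$ and $r\in(0,1]$,
\[
r^{2-n}F(r)A(E_r,x)^2\le C\big(v(0)-u(x)\big).
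\]
\end{lemma}

\begin{proof}
Let $t=\phi(r)\le v(r)$ and $D=\{u>t\}$. This set is open and is contained in $E_r$ up to a null set. If $x\notin D$, then, since $F(s)\ge(s/r)^nF(r)$ for $s\le r$,
\[
v(0)-u(x)\ge v(0)-v(r)=\int_0^rF/S\ge c\,r^{2-n}F(r),
\]
and the claim follows from $A\le2$.

If $x\in D$, note that $u-t$ belongs to $H^1_0(D)$ and solves $-\Delta(u-t)=f$ in $D$. Apply \eqref{layer} with $R=r$, $\tilde f=f|_D$ and $h=f^\sharp|_{B_r}$. The left-hand side equals $v(0)-v(r)-u(x)+t\le v(0)-u(x)$. The last term on the right is at least $c\,r^{2-n}F(r)A(E_r,x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thU}]
Let $\eps_x=v(0)-u(x)$. Here $gS=F\le1$. Lemma \ref{levels} gives $A(\Omega,x)\le C\sqrt{\eps_x}$ and $A(E_r,x)F(r)\le C\sqrt{\eps_x}$ for all $r$. By \eqref{def},
\begin{equation}\label{CS}
\int_0^1\sqrt\delta\,gS\le\Big(\int_0^1\delta g\Big)^{1/2}\Big(\int_0^1gS^2\Big)^{1/2}\le C\|v-u^\sharp\|_\infty^{1/2}.
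\end{equation}
Since $\|v-u^\sharp\|_\infty\le\eps_x$, Lemma \ref{grad} with $z=x$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thF}}\label{s5}

\begin{proof}[Proof of Theorem \ref{thF}]
Constants here depend on $n,m,q,|\Omega|,K$. The truncations of $f$ and their rearrangements converge in $L^m$. By Lemma \ref{trunc} we may thus assume that $f$ is bounded. The estimate is trivial if the deficit is at least $1$. Otherwise, let $\eps\le1$ be any number larger than the deficit, and choose $x$ with $v(0)-u(x)\le\eps$. Put
\[
\mu_\tau=|\{f>\tau\}|,\qquad b_\tau=|\{f>\tau\}\triangle B_{\ell_\tau}(x)|\le2\mu_\tau .
\]
Theorem \ref{thD} gives $\int b_\tau^2\mu_\tau^{2/n-2}d\tau\le C\eps$. Since $|s-t|^m\le|s^m-t^m|$ for $s,t\ge0$, for every $L\ge1$ we have
\[
\|f-T_xf^\sharp\|_m^m\le m\int\tau^{m-1}b_\tau\,d\tau\le C\sqrt\eps\Big(\int_0^L\tau^{2m-2}\mu_\tau^{2-2/n}d\tau\Big)^{1/2}+C\int_L^\infty\tau^{m-1}\mu_\tau\,d\tau .
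\]
Let $\kappa=2m-1-2q(1-1/n)$. Since $\mu_\tau\le K^q\tau^{-q}$, we have $\tau^{2m-2}\mu_\tau^{2-2/n}\le C\tau^\kappa\tau^{q-1}\mu_\tau$. Moreover, $\int\tau^{q-1}\mu_\tau\,d\tau\le K^q$.

If $\kappa\le0$, we let $L\to\infty$ and obtain the bound $C\sqrt\eps$. If $\kappa>0$, then $q>n/2$, and the bound is $C(\sqrt\eps L^{\kappa/2}+L^{m-q})$. For $L=\eps^{-n/(2q-n)}$ both terms equal $\eps^\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thN}}\label{s6}

No Green function is available here, so we compare the level sets of $f$ with those of $u$. Put
\[
a_\tau=|\{f>\tau\}\setminus E_{\ell_\tau}|,\qquad b_\tau=|\{f>\tau\}\triangle B_{\ell_\tau}(z)| ,
\]
so that
\begin{equation}\label{split}
\|f-T_zf^\sharp\|_1=\int b_\tau\,d\tau,\qquad b_\tau\le2a_\tau+\omega_n\ell_\tau^nA(E_{\ell_\tau},z).
\end{equation}
The next lemma is a quantitative Hardy--Littlewood inequality in the spirit of \cite{CF}.

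\begin{lemma}\label{HL}
Let $W>0$ be a Borel function with $W(s)\ge\Lambda^{-1}W(r)$ whenever $r/2\le s\le r\le1$. Then
\[
\int a_\tau^2\,\frac{W(\ell_\tau)}{F(\ell_\tau)S(\ell_\tau)}\,d\tau\le C\Lambda\int_0^1\delta W\,dr .
\]
\end{lemma}

\begin{proof}
We have $F(r)-\int_{E_r}f=\int H_\tau(r)\,d\tau$, where
\[
H_\tau(r)=\omega_n\min\{r,\ell_\tau\}^n-|\{f>\tau\}\cap E_r|\ge0 .
\]
For $r\le\ell_\tau$ we have $H_\tau(r)\ge a_\tau-S(\ell_\tau)(\ell_\tau-r)$. So $H_\tau\ge a_\tau/2$ on an interval of length $a_\tau/(2S(\ell_\tau))$ contained in $[\ell_\tau/2,\ell_\tau]$. Multiply \eqref{HLd} by $W/F$ and integrate in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}(i)]
Let $\eps$ be any number larger than the deficit, and let $\lambda=1/(p-1)<1$. We claim that there is $z$ with
\begin{equation}\label{claim}
A(E_r,z)\le C\sqrt\eps\,F(r)^{-\lambda/2}\qquad\text{for all }r\in(0,1].
\end{equation}
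By \eqref{def}, $\eta_i^2\le C\eps/(r_ig(r_i))$. Since $p\le n$, we have $rg(r)\ge cF(r)^\lambda$. Hence $\eta_i^2\le C_0\eps F(r_i)^{-\lambda}$.

Let $j$ be the largest index with $C_0\eps F(r_j)^{-\lambda}\le c_0^2$, and take $z=z_j$. If there is no such index, then $\eps\ge c$ and \eqref{claim} is trivial. For $r\le r_{j+1}$, \eqref{claim} holds by the maximality of $j$, because $A\le2$.

Now let $r\in J_k$ with $k\le j$. Then \eqref{inner} applies. The function $g(r)r^{-\lambda}$ is non-increasing, so for $i\ge k$
\[
r_i\eta_i\le C\Big(\frac{\eps r_i}{g(r_i)}\Big)^{1/2}\le Cr_k\Big(\frac{\eps}{r_kg(r_k)}\Big)^{1/2}\Big(\frac{r_i}{r_k}\Big)^{\frac{1-\lambda}2}.
\]
Summing the geometric series proves \eqref{claim}.

Taking $r=1$ in \eqref{claim} bounds $A(\Omega,z)$. Since $p>2$, we have $gS\le CF^\lambda$, so \eqref{CS} holds here too. Together with \eqref{claim} and Lemma \ref{grad}, it bounds the gradient term.

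For the source, note that $FS/g=F^{1-\lambda}S^{p'}\le Cr^n$, because $2<p\le n$. Lemma \ref{HL} with $W=g$ and the Cauchy--Schwarz inequality give
\[
\int a_\tau\,d\tau\le C\sqrt\eps\Big(\int\ell_\tau^n\,d\tau\Big)^{1/2}\le C\sqrt\eps .
\]
Finally, let $Q(\tau)=\int_\tau^\infty\omega_n\ell_s^n\,ds$. Then $Q(\tau)\le F(\ell_\tau)$ and $Q(0)=1$. By \eqref{claim},
\[
\int\omega_n\ell_\tau^nA(E_{\ell_\tau},z)\,d\tau\le C\sqrt\eps\int(-Q')Q^{-\lambda/2}\,d\tau\le C\sqrt\eps .
\]
We conclude by \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}(ii)]
Constants may now depend on $K$. The function $F$ is comparable to $r^n$, and $g$ is comparable to $r^{p'-1}$. Let $\eps=\|v-u^\sharp\|_q$ and $\beta=n\theta\ge4$. By \eqref{def}, $\eps$ is comparable to $\int_0^1\delta\,r^{p'-1+n/q}dr$. Hence
\[
\int_0^1\delta\,r^{\beta-1}dr\le C\eps,\qquad\eta_k\le C\sqrt\eps\,r_k^{-\beta/2}.
\]
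By \eqref{outer}, $A(E_r,z_0)\le C\sqrt\eps\,r^{-\beta/2}$, which bounds $A(\Omega,z_0)$. The integral in Lemma \ref{grad} is at most $C\sqrt\eps\sum_kr_k^{\,n+p'-1-\beta/2}$, and this series converges.

Lemma \ref{HL} with $W=r^{\beta-1}$ and \eqref{split} with $z=z_0$ give
\begin{equation}\label{weighted}
\int b_\tau^2\,\ell_\tau^{\beta-2n}\,d\tau\le C\eps .
\end{equation}
Since $b_\tau\le2\omega_n\ell_\tau^n$, we have $b_\tau^\theta\le Cb_\tau^2\ell_\tau^{\beta-2n}$. H\"older's inequality on $(0,K)$ then yields $\|f-T_{z_0}f^\sharp\|_1^\theta\le C\eps$.
\end{proof}

\begin{oss}
For $p=2$ and $q=1$, the proof of \eqref{weighted} also works with $\beta=n+2$. It then gives the weighted estimate of \cite{ALM} for $n\ge2$. Theorem \ref{iso}(b) enters our proofs only through the gradient term, and no step uses compactness. So the constants for the domain and the source can be computed from the explicit constant in \cite{FiMP}. This answers the question on explicit constants raised in \cite{ALM}.
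\end{oss}

\section{Proof of Theorem \ref{thO}}\label{s7}

Constants in this section may depend on the fixed data of each example. Let $L_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$. We use the standard fact that, for small $t>0$,
\begin{equation}\label{ell}
|L_tB_r\triangle B|\ge c\,t\,r^n\quad\text{for every ball }B .
\end{equation}
Indeed, among balls of radius $r$ the centered one is optimal by the Brunn--Minkowski inequality, and changing the radius gains at most a factor $2$.

Given $s_0\in(0,1)$, take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $[s_0,1]$, and put $\zeta(y)=\chi(|y|)y_1y_2$. Let $\Phi_t$ be the flow of the divergence-free field $(\partial_2\zeta,-\partial_1\zeta,0,\dots,0)$. It preserves measure and is the identity near the origin. For small $|t|$ it maps $B_r$ onto $L_tB_r$ whenever $s_0\le r\le1$.

\begin{proof}[Proof of Theorem \ref{thO}(i)]
Choose $s_0$ with $h(s_0)>0$, and set $\Omega_t=L_tB_1$ and $f_t=h\circ\Phi_t^{-1}$. For $\tau<h(s_0)$ we have $\{f_t>\tau\}=L_tB_{\ell_\tau}$. So \eqref{ell} gives the lower bounds for the domain and the source.

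Let $\mathbb M_t=(D\Phi_t)^{-1}(D\Phi_t)^{-T}$. The function $\xi_t=u_t\circ\Phi_t-v$ vanishes on $\partial B_1$ and solves
\[
-\dv(\mathbb M_t\nabla\xi_t)=\dv\big((\mathbb M_t-I)\nabla v\big)\quad\text{in }B_1 .
\]
For unbounded $h$ this follows by truncation. Now $\mathbb M_t=I$ near the origin, and $\nabla v$ is Lipschitz away from it. By Schauder theory \cite[Theorem 8.34]{GT} and the implicit function theorem, $t\mapsto\xi_t\in C^{1,1/2}(\overline{B_1})$ is smooth, with $\xi_0=0$.

Since $u_t^\sharp(r)\ge v(r)+\inf_{B_r}\xi_t$, letting $r\to0$ in \eqref{def} gives
\[
0\le\|v-u_t^\sharp\|_\infty\le-\xi_t(0)
\]
for small $t$ of either sign. The smooth function $t\mapsto-\xi_t(0)$ thus has a minimum at $t=0$, so it is $O(t^2)$.

Finally, $|\xi_t(y)|\le Ct(1-|y|)\le Ct\,v(y)$. As $|\nabla v|\ge c$ near $\partial B_1$, for small $s$ the set $\{u_t>s\}$ differs from $L_t\{v>s\}$ by a set of measure at most $Cts$. By \eqref{ell} there is $s_*>0$, independent of $t$, such that $|\{u_t>s\}\triangle B|\ge ct$ for all $s<s_*$ and all balls $B$. Integrating in $s$ gives the lower bound for $u_t$.
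\end{proof}

\begin{oss}
If $h$ is not constant, choose $0<s_0<s_1<1$ with $h(s_0)>h(s_1)$, and take $\chi$ supported in $(0,1)$ and equal to $1$ near $[s_0,s_1]$. The same proof shows that the exponent of the source term is sharp even with $\Omega=B_1$ fixed.
\end{oss}

For the $p$-Laplacian we deform the solution instead of the source.

\begin{lemma}\label{deform}
Let $h>0$ be bounded and radially non-increasing on $B_R$. Assume that $h$ is smooth, with $h'<0$, on $\mathcal K=\{s_1\le|y|\le s_2\}$, where $0<s_1<s_2\le R$. Let $v$ solve $-\Delta_pv=h$ in $B_R$ with zero boundary values. Let $\Phi_t$ be the flow of a smooth, compactly supported, divergence-free field $Y$ that is constant near $\overline{B_{s_1}}$ and, if $s_2<R$, is supported in $B_{s_2}$. On $\Phi_t(B_R)$ put $u_t=v\circ\Phi_t^{-1}$ and $f_t=-\Delta_pu_t$.

Then, for small $t$, the function $f_t\circ\Phi_t-h$ is $O(t)$ and vanishes outside $\mathcal K$, and the $L^\infty$ deficit of $u_t$ is $O(t^2)$. The constants and the admissible range of $t$ depend only on $n$, $p$, $Y$, $\mathcal K$ and $\nabla v|_{\mathcal K}$.
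\end{lemma}

\begin{proof}
On $\mathcal K$ the function $v$ is smooth and $\nabla v\ne0$. So $k_t=f_t\circ\Phi_t$ depends smoothly on $t$ there, and the first claim follows. Let $F_t(r)=\int_{B_r}f_t^\sharp$. We have $k_t=h$ near $\{|y|=s_1\}$, and also near $\{|y|=s_2\}$ if $s_2<R$. In the latter case the flux through $\partial B_{s_2}$ is unchanged. Hence $F_t=F_0$ outside $[s_1,s_2]$ for small $t$.

Let $r\in[s_1,s_2]$. The integral $\int_{B_r}k_t=\int_{\partial\Phi_t(B_r)}|\nabla u_t|^{p-1}$ is smooth in $t$, uniformly in $r$. By \eqref{K} it is minimal at $t=0$, since $u_t^\sharp=v$. So it equals $F_0(r)+O(t^2)$. Moreover,
\[
0\le F_t(r)-\int_{B_r}k_t\le\int_{B_R\setminus B_r}(k_t-h(r))_++\int_{B_r}(h(r)-k_t)_+ .
\]
The integrands on the right are $O(t)$. They vanish outside $\mathcal K\cap\{|h-h(r)|\le Ct\}$, which has measure $O(t)$. Thus $F_t=F_0+O(t^2)$ on $[s_1,s_2]$, and the symmetrized solution differs from $v=u_t^\sharp$ by $O(t^2)$.
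\end{proof}

\begin{proof}[Proof of Theorem \ref{thO}(ii)]
Apply Lemma \ref{deform} with $R=s_2=1$, $h=2-|y|^2$, the flow defined after \eqref{ell}, and $s_1$ small. The deficit is $O(t^2)$. The domain and the low superlevel sets of $u_t$ are ellipsoids, and $f_t\ge1/2$ in the domain. By \eqref{ell}, all three distances are at least $ct$. So no exponent in Theorem \ref{thN} can be smaller than $2$. Part (i) with $h\equiv1$ shows that $\gamma$ cannot exceed $1/2$.

Next take $\Omega=B_1$ and $f=1+H\chi_{B_{2s}\setminus B_s}$, with $H\ge1$ and $s\to0$. Then $u$ is radially decreasing, $u=v$ outside $B_{2s}$, and
\[
\|v-u\|_\infty\le CH^{\frac1{p-1}}s^{p'},\qquad\inf_z\|f-T_zf^\sharp\|_m^m\ge cH^ms^n .
\]
For $H=1$ we get $\|v-u\|_q\le Cs^{p'+n/q}$, which forces $\theta\ge1/q+p'/n$. For $p=2$, $q>n/2$ and $H=s^{-n/q}$, the norm $\|f\|_q$ stays bounded, which forces $\gamma\le n(q-m)/(2q-n)$.
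\end{proof}

\begin{proof}[Proof of Theorem \ref{thO}(iii)]
If $p>n$, take $\Omega=B_1$ and let $f$ be the characteristic function of $B_{2s}\setminus B_s$, normalized in $L^1$. The deficit is at most $Cs^{(p-n)/(p-1)}$, which tends to $0$ with $s$, while $\inf_z\|f-T_zf^\sharp\|_1\ge c$.

For $p\le2$ we take $\Omega=B_R$ with $R\to\infty$, and set $t=R^{1-n}$ and $s=t/4$. We construct sources with $1/2\le f\le3$ in $B_R\setminus B_s(te_1)$ and $|B_s|^{-1}\le f\le|B_s|^{-1}+3$ in $B_s(te_1)$. Such sources satisfy $\inf_z\|f-T_zf^\sharp\|_1\ge c$. Indeed, if $|z-te_1|\ge2s$, the peaks of $f$ and $T_zf^\sharp$ are disjoint. Otherwise $|z|\ge t/2$, and $|B_R\triangle B_R(z)|\ge ctR^{n-1}=c$. Since $\|f\|_1$ is comparable to $R^n$, inequality \eqref{univ} would give, after rescaling,
\begin{equation}\label{would}
\|v-u^\sharp\|_\infty\ge c\,R^{p'-2n}=c\,t^2R^{p'-2}.
\end{equation}

Let $p<2$. Apply Lemma \ref{deform} with $h=1+(1-|y|^2)_++\chi_{B_s}/|B_s|$, $s_1=1/4$, $s_2=3/4$, and a field $Y$ equal to $e_1$ near $\overline{B_{1/4}}$. On $\mathcal K$ the gradient of $v$ does not depend on $R$. So the deficit is at most $Ct^2$, which contradicts \eqref{would} because $p'>2$.

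Let $p=2$ and $f=1+\chi_{B_s(te_1)}/|B_s|$. Choose a smooth $\sigma:[0,R]\to[0,t]$, equal to $t$ near $[0,1]$ and to $0$ near $R$, with $|\sigma'(r)|\le Ct/(r\log R)$. The balls $E_r=B_r(\sigma(r)e_1)$ are nested. Define $\varrho=r$ on $\partial E_r$, so that $|\nabla\varrho|=(1+\sigma'\nu_1)^{-1}$ there. Put $u=\phi(\varrho)$, where $\phi(R)=0$ and
\[
-\phi'(r)\int_{\partial E_r}|\nabla\varrho|\,d\Hn=F(r).
\]
The mean of $|\nabla\varrho|$ on $\partial E_r$ lies between $1$ and $1+C\sigma'^2$, and $g(r)\le Cr$ for $r\ge1$. Hence
\[
\|v-u^\sharp\|_\infty\le C\int_1^R\sigma'(r)^2\,r\,dr\le Ct^2/\log R ,
\]
which contradicts \eqref{would}.

It remains to find the operator. The function $f+\Delta u$ is smooth, is compactly supported in $\{1<\varrho<R\}$, and has zero integral over each $E_r$. So on each sphere $\partial E_r$ we can solve $\Delta_{\partial E_r}k=(f+\Delta u)/|\nabla\varrho|$. Let $\mathbf b=|\nabla\varrho|\nabla_{\partial E_r}k$. Then $\mathbf b\cdot\nabla u=0$, and $\dv\mathbf b=f+\Delta u$ by the coarea formula. Thus $-\dv(\mathbb M\nabla u)=f$ with
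\[
\mathbb M=I+\frac{\nabla u\otimes\mathbf b-\mathbf b\otimes\nabla u}{|\nabla u|^2}.
\]
This matrix is bounded, since $\nabla u\neq0$ on the support of $\mathbf b$, and $\mathbb M\xi\cdot\xi=|\xi|^2$.
\end{proof}

\section{Conclusions and open problems}\label{s8}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{norm}. By \eqref{def} and \eqref{CS},
\[
\|\nabla v-\nabla u^\sharp\|_1^2\le C\|v-u^\sharp\|_\infty .
\]
So it suffices to prove \eqref{maineq} with $T_zv$ in place of $T_zu^\sharp$. By \eqref{W11}, the resulting expression converges uniformly in $z$ along the truncations of $f$. By Lemma \ref{trunc} we may then assume that $f$ is bounded. Changing sign if necessary, we also assume $\|u\|_\infty=\sup u$. Let $\eps$ be any number larger than the deficit, and choose $x\in\Omega$ with $v(0)-u(x)\le\eps$.

Write $f=f_+-f_-$, and let $\tilde u,\tilde v$ be the solutions corresponding to $f_+$. Since $u\le\tilde u$, inequality \eqref{layer} with $\tilde f=f$ and $h=f^\sharp$ gives $A(\Omega,x)^2\le C\eps$. By the Cauchy--Schwarz inequality it also gives
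\[
M:=\int(T_xf^\sharp-f_+)_+=\int|B_{\ell_\tau}(x)\setminus\{f>\tau\}|\,d\tau\le C\sqrt\eps\Big(\int\ell_\tau^{2n-2}d\tau\Big)^{1/2}\le C\sqrt\eps .
\]
The last step uses $\ell_\tau^{2n-2}\le\ell_\tau^n$ and $\omega_n\int\ell_\tau^n\,d\tau=1$. Since $\int(T_xf^\sharp-f_+)=\|f_-\|_1$, we obtain
\[
\|f_-\|_1\le M,\qquad\|f-T_xf^\sharp\|_1\le\|f_+-T_xf^\sharp\|_1+\|f_-\|_1=2M .
\]

Finally, $\tilde v(0)-\tilde u(x)\le v(0)-u(x)\le\eps$. Theorem \ref{thU} gives $\|\nabla\tilde u-\nabla T_x\tilde v\|_1^2\le C\eps$. By \eqref{W11} and $\|f^\sharp-(f_+)^\sharp\|_1=\|f_-\|_1$,
\[
\|\nabla u-\nabla\tilde u\|_1+\|\nabla v-\nabla\tilde v\|_1\le2\|f_-\|_1\le C\sqrt\eps .
\]
All three terms are thus at most $C\eps$ at $z=x$, and \eqref{maineq} follows.
\end{proof}

\subsection*{Open problems}
\begin{itemize}
\item When $p\notin[2,n]$, and for general operators with $p=2$, we have treated only bounded sources. We do not know the weakest condition on $f^\sharp$ under which the quadratic estimate holds.
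\item The counterexample for $p=2$ in Theorem \ref{thO}(iii) uses non-symmetric coefficients and loses only a logarithm. What is the exact modulus of stability for linear operators with integrable sources?
\item A quantitative comparison result for Robin boundary conditions is proved in \cite{ABCMP}. It would be interesting to know whether Lemma \ref{ode} has a counterpart in that setting.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AL} P. Acampora, J. Lamboley, \emph{Sharp quantitative Talenti's inequality in particular cases}, arXiv:2503.07337.
\bibitem{ALM} P. Acampora, J. Lamboley, I. Mazari-Fouquer, \emph{Sharp stability for the Talenti inequality}, arXiv:2610.31369.
\bibitem{ALT} A. Alvino, P.-L. Lions, G. Trombetti, \emph{A remark on comparison results via symmetrization}, Proc. Roy. Soc. Edinburgh Sect. A 102 (1986).
\bibitem{ABCMP} V. Amato, R. Barbato, S. Cito, A. L. Masiello, G. Paoli, \emph{A quantitative Talenti-type comparison result with Robin boundary conditions}, arXiv:2511.11316.
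\bibitem{ABMP} V. Amato, R. Barbato, A. L. Masiello, G. Paoli, \emph{The Talenti comparison result in a quantitative form}, arXiv:2311.18617.
\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
\bibitem{BDV} L. Brasco, G. De Philippis, B. Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015).
\bibitem{CF} A. Cianchi, A. Ferone, \emph{A strengthened version of the Hardy--Littlewood inequality}, J. Lond. Math. Soc. 77 (2008).
\bibitem{FiMP} A. Figalli, F. Maggi, A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010).
\bibitem{FJ} N. Fusco, V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008).
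\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GMR} A. Guerra, J. M. Machado, J. P. G. Ramos, \emph{On the effective sharp stability of the Faber--Krahn inequality}, arXiv:2609.07772.
\bibitem{Kim} D. Kim, \emph{Quantitative inequalities for the expected lifetime of Brownian motion}, Michigan Math. J. 70 (2021).
\bibitem{T76} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
\bibitem{T79} G. Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. 120 (1979).
\bibitem{WL} K. Wang, J. Liu, \emph{The sharp quantitative fractional isocapacitary inequality}, arXiv:2612.16692.
\end{thebibliography}

\end{document}
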